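\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Conc}{Con_c}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{\,#1\mid#2\,\}}
\newcommand{\jz}{$\set{\vee,0}$}
\newcommand{\ot}{\set{1,2}}
\newcommand{\FT}{\mathrm{F}_3}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{GLW}{The Gr\"atzer--Lakser--Wehrung Theorem}
\newtheorem*{Wehrung}{Wehrung's Theorem}
\newtheorem*{TW}{The T\r uma--Wehrung Theorem}

\theoremstyle{definition}
\newtheorem{problem}{Problem}

\numberwithin{equation}{section}

\begin{document}

\title{The exact range of congruence amalgamation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 06B10, Secondary: 06B25, 06A12}
\keywords{Congruence, amalgamation, free lattice, congruence-preserving
extension, relatively complemented, permutable congruences}

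\begin{abstract}
G.~Gr\"atzer, H.~Lakser, and F.~Wehrung amalgamated lattices with congruences
prescribed in a finite distributive lattice~$D$. For every infinite
cardinal~$\kappa$, we determine the semilattices~$D$ for which this is possible
over all lattices with fewer than $\kappa$ elements. They are the distributive
lattices with zero in which all nonempty meets of fewer than $\kappa$ elements
exist and joins distribute over them. We then use the free lattice $\FT$ on three
generators to settle two open problems on the countable case:
\begin{enumerate}
\item Some embedding of the semilattice of compact congruences of $\FT$ into a
countable distributive semilattice is induced by no lattice homomorphism.
\item $\FT$ has no congruence-preserving extension with $m$-permutable
congruences, for any $m$. In particular, it has no relatively complemented one.
\end{enumerate}
\end{abstract}
\maketitle

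\section{Introduction}\label{S:intro}

Let $\Conc$ be the functor that sends a lattice to its \jz-semilattice of compact
congruences, and let $D$ be a \jz-semilattice. An \emph{amalgamation problem over
$L_0$ with values in $D$} consists of lattice homomorphisms
$\eta_i\colon L_0\to L_i$ and \jz-homomorphisms $\psi_i\colon\Conc L_i\to D$, for
$i\in\ot$, such that
\[
\psi_1\circ\Conc\eta_1=\psi_2\circ\Conc\eta_2.
\]
A \emph{solution} is a lattice $L$, with homomorphisms
$\varphi_i\colon L_i\to L$ and an isomorphism $\alpha\colon\Conc L\to D$, such
that
\[
\varphi_1\circ\eta_1=\varphi_2\circ\eta_2
\quad\text{and}\quad
\alpha\circ\Conc\varphi_i=\psi_i,\quad\text{for }i\in\ot.
\]
The main result of \cite{GLW}, which extends a theorem of J.~T\r uma
\cite{Tuma}, reads as follows.

\begin{GLW}
Every amalgamation problem with values in a finite distributive lattice has a
solution. The solution can be chosen to preserve the zero if $\eta_1$ and
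$\eta_2$ do, and to be finite and atomistic if $L_1$ and $L_2$ are finite.
\end{GLW}

The strongest earlier results for infinite $D$ are due to F.~Wehrung
\cite{Wforce,Wtwo}. Let us call $c$ a \emph{distributive meet} of a nonempty set
$Z\subseteq D$ if
\[
b\vee c=\bigwedge_{z\in Z}(b\vee z),\quad\text{for all }b\in D.
\]
A distributive lattice with zero is \emph{conditionally co-Brouwerian} if all its
nonempty subsets have distributive meets.

\begin{Wehrung}
Let $D$ be a distributive lattice with zero. An amalgamation problem over $L_0$
with values in $D$ has a relatively complemented solution if $L_0$ is finite, and
also if $D$ is conditionally co-Brouwerian.
\end{Wehrung}

The paper \cite{Wtwo} also contains partial converses, which concern
interpolation and completeness in~$D$.

If $L_0$ and $L_2$ are singletons, then a problem is just a homomorphism
$\psi\colon\Conc K\to D$, and a solution is called a \emph{lifting} of~$\psi$.
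This case is treated in \cite[Theorem~A]{TW}.

\begin{TW}
A distributive \jz-semilattice $D$ is a lattice if and only if every
\jz-homomorphism $\Conc K\to D$, for every lattice $K$, has a lifting.
\end{TW}

Our first result gives the exact condition on $D$ for every bound on the size
of~$L_0$. The sizes of $L_1$, $L_2$, and $D$ are arbitrary.

\begin{theorem}\label{T:main}
Let $\kappa$ be an infinite cardinal and let $D$ be a \jz-semilattice. The
following are equivalent:
\begin{enumerate}
\item[\textup{(i)}] Every amalgamation problem with values in $D$ and with
$|L_0|<\kappa$ has a solution.
\item[\textup{(ii)}] Every such problem has a relatively complemented solution.
\item[\textup{(iii)}] $D$ is a distributive lattice, and every nonempty subset of
$D$ with fewer than $\kappa$ elements has a distributive meet.
\end{enumerate}
In \textup{(ii)}, if $\eta_1$ and $\eta_2$ preserve the zero, then $\varphi_1$ and
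$\varphi_2$ can be chosen to do so. The same holds for both bounds, provided that
$\psi_1$ sends the largest congruence of $L_1$ to the largest element of~$D$.
\end{theorem}

For $\kappa=\aleph_0$, the equivalence is the known one, and we quote it. For
$\kappa>|D|$, the implication (iii)$\Rightarrow$(ii) is the second half of
Wehrung's Theorem. Between these extremes we obtain new amalgamations. For
example, if $D$ is the lattice of Borel sets of reals, then all problems over
countable lattices are solvable, although $D$ is not complete.

One might hope to dispense with meets in $D$ when all the structures are
countable. The counterexamples of \cite{TW} use uncountable lattices $K$, and
Problem~3 of that paper asks whether a lifting always exists when $K$ and $D$ are
countable. We answer this in the negative. Let $\FT$ be the free lattice on three
generators.

\begin{theorem}\label{T:countable}\hfill
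\begin{enumerate}
\item[\textup{(i)}] A countable distributive \jz-semilattice $D$ is a lattice if
and only if every \jz-homomorphism $\Conc\FT\to D$ has a relatively complemented
lifting. Here ``relatively complemented'' can be replaced by ``with permutable
congruences''.
\item[\textup{(ii)}] There are a countable distributive \jz-semilattice $D$ and a
\jz-embedding $\Conc\FT\to D$ that has no lifting at all.
\end{enumerate}
\end{theorem}

The amalgamation theorem was applied in \cite[Theorem~3]{GLW} to show that every
countable locally finite lattice has a relatively complemented
congruence-preserving extension. Further sufficient conditions are given in
\cite{Wforce,Wtwo}. P.~Gillibert and F.~Wehrung \cite[Chapter~5]{GW} found
lattices of size $\aleph_1$ that have no congruence-preserving extension with
permutable congruences, and they recorded the countable case as open.
P.~Gillibert \cite{Gill} extended their result, still in size $\aleph_1$, to
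$m$-permutability. We reduce $\aleph_1$ to three generators, which is the least
possible number.

\begin{theorem}\label{T:free}
For no $m\geq2$ does $\FT$ have a congruence-preserving extension with
$m$-permutable congruences. Hence a free lattice has a relatively complemented
congruence-preserving extension if and only if it has at most two free generators.
\end{theorem}

\section{Preliminaries}\label{S:prelim}

\subsection{Notation}
Semilattices and their homomorphisms are always \jz-semilattices and
\jz-homomorphisms. ``Countable'' includes ``finite'', and ``almost all'' means
``all but finitely many''. The congruence $\Theta^+(x,y)=\Theta(x\wedge y,x)$ is
the least one modulo which $x\leq y$.

An extension $L$ of $K$ is \emph{congruence-preserving} if restriction is a
bijection from the congruences of $L$ to those of~$K$. A lattice has
\emph{$m$-permutable congruences} if
$\beta\vee\gamma=\beta\circ\gamma\circ\beta\circ\cdots$, with $m$ factors, for all
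congruences $\beta$, $\gamma$. Relatively complemented lattices have permutable
(that is, $2$-permutable) congruences.

We use the definition of a distributive meet in the following equivalent form:
$c$ is a lower bound of $Z$, and if $a\leq b\vee z$ for all $z\in Z$, then
$a\leq b\vee c$.

\subsection{Measures}
Following \cite{Wforce,Wtwo}, a $D$-valued \emph{measure} on a lattice $K$ is a map
$\mu\colon K\times K\to D$ such that, for all $x$, $y$, $z\in K$,
\begin{itemize}
\item[(M1)] $\mu(x,y)=0$ if $x\leq y$;
\item[(M2)] $\mu(x,z)\leq\mu(x,y)\vee\mu(y,z)$;
\item[(M3)] $\mu(x\vee y,z)\leq\mu(x,z)\vee\mu(y,z)$ and
$\mu(z,x\wedge y)\leq\mu(z,x)\vee\mu(z,y)$.
\end{itemize}
For $c\in D$, the relation $\mu(x,y)\leq c$ is a quasiorder that contains $\leq$
and is compatible with $\vee$ and $\wedge$. So there is a congruence $\theta_c$ of
$K$ such that
\[
x\leq y\pmod{\theta_c}\quad\text{if and only if}\quad\mu(x,y)\leq c.
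\]
In particular, $\Theta^+(x,y)\subseteq\bigvee_{i<n}\Theta^+(x_i,y_i)$ implies
$\mu(x,y)\leq\bigvee_{i<n}\mu(x_i,y_i)$. It follows that the formula
$\mu(x,y)=\psi\Theta^+(x,y)$ is a bijective correspondence between measures $\mu$
and homomorphisms $\psi\colon\Conc K\to D$.

A \emph{measured extension} of $(K,\mu)$ is a homomorphism $\varphi\colon K\to L$
together with a $D$-valued measure on $L$, also denoted by $\mu$, such that
$\mu(\varphi x,\varphi y)=\mu(x,y)$. It need not be one-to-one. We often write $x$
for~$\varphi x$. A lifting gives a measured extension in which
$\theta_c=\alpha^{-1}(c)$. Likewise, a solution of an amalgamation problem gives a
common measured extension of $L_1$ and~$L_2$.

\subsection{Quoted results}
We use the amalgamation property of lattices (B.~J\'onsson \cite{Jon56}), and the
theorem that every countable lattice embeds in a three-generated lattice
(Yu.\,I.~Sorkin \cite{Sorkin}, R.\,A.~Dean \cite{Dean}). We also need the following
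parts of Theorems B and~C of \cite{Wforce}.

\begin{proposition}\label{P:W}
Let $D$ be a distributive lattice with zero.
\begin{enumerate}
\item[\textup{(i)}] For every amalgamation problem with values in $D$ and with
$L_0$ finite, there are measured extensions $f_i\colon L_i\to M$, for $i\in\ot$,
with the same measure on $M$, such that $f_1\circ\eta_1=f_2\circ\eta_2$ and
$f_1[L_1]\cup f_2[L_2]$ generates~$M$.
\item[\textup{(ii)}] Every homomorphism $\psi\colon\Conc K\to D$ has a lifting
$\varphi\colon K\to L$ such that $L$ is relatively complemented and $\varphi[K]$
generates $L$ as a filter. If the range of $\psi$ is cofinal in $D$, then we can
require that $\varphi[K]$ generate $L$ as a convex sublattice.
\end{enumerate}
\end{proposition}

\section{Proving Theorem~\ref{T:main}}\label{S:main}

Since (ii) trivially implies (i), there are two implications to prove.

\subsection{Constructing the amalgam}
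Assume (iii). Consider a problem with $|L_0|<\kappa$, and let $\mu_i$ be the
measure corresponding to~$\psi_i$. The measures $\mu_1$ and $\mu_2$ induce the same
measure $\mu_0$ on~$L_0$.

\begin{lemma}\label{L:amalgam}
The conclusion of Proposition~\textup{\ref{P:W}(i)} holds for this problem.
\end{lemma}

\begin{proof}
We may assume that $\lambda=|L_0|$ is infinite. Let $M$, with the maps
$f_i\colon L_i\to M$, be the pushout of $\eta_1$ and $\eta_2$ in the variety of
lattices. For $c\in D$, let $\theta^i_c$ be the congruence of $L_i$ given
by~$\mu_i$, and let $\Phi_c$ be the congruence of $M$ generated by the images of
$\theta^1_c$ and $\theta^2_c$. Then $L_0/\theta^0_c$ embeds in $L_1/\theta^1_c$ and
in $L_2/\theta^2_c$, and $M/\Phi_c$ is the pushout of these embeddings. By the
amalgamation property, each $L_i/\theta^i_c$ embeds in $M/\Phi_c$.

For $s$, $t\in M$, define the upper subset
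\[
U(s,t)=\setm{c\in D}{s\leq t\pmod{\Phi_c}}.
\]
We have just seen that
\begin{equation}\label{E:principal}
U(f_ix,f_iy)=\setm{c\in D}{c\geq\mu_i(x,y)},\quad\text{for }x,y\in L_i.
\end{equation}
Write $s$ and $t$ as terms in finitely many elements of $L_1$ and $L_2$. For large
enough $c$, the congruence $\Phi_c$ identifies all these elements with one fixed
element of $L_0$. So $U(s,t)$ is nonempty.

We claim that $U(s,t)$ has a coinitial subset of size at most~$\lambda$. Choose
sublattices $A_i\subseteq L_i$ of size at most $\lambda$ that contain $\eta_i[L_0]$
and the elements occurring in our terms. Define $M'$ and $\Phi'_c$ from $A_1$,
$A_2$ as $M$ and $\Phi_c$ were defined from $L_1$, $L_2$. Let $s'$, $t'$ be the
values of the two terms in~$M'$.

The canonical map $M'/\Phi'_c\to M/\Phi_c$ is one-to-one, by an argument of
B.~J\'onsson \cite{Jon61}, which we recall. Amalgamate $M'/\Phi'_c$ with
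$L_1/\theta^1_c$ over the image of $A_1$, and then amalgamate the result with
$L_2/\theta^2_c$ over the image of~$A_2$. The embedding of $M'/\Phi'_c$ in the
lattice so obtained factors through the pushout $M/\Phi_c$.

Thus $c\in U(s,t)$ if and only if $s'\leq t'\pmod{\Phi'_c}$. In that case, finitely
many of the generating pairs of $\Phi'_c$ already force $s'\leq t'$. Let $c'$ be
the join of $\mu_i(x,y)\vee\mu_i(y,x)$ over these pairs $(x,y)$. Then $c'\leq c$
and $c'\in U(s,t)$. Moreover, $c'$ belongs to the subsemilattice generated by
$\mu_1[A_1^2]\cup\mu_2[A_2^2]$, which has at most $\lambda$ elements. This proves
the claim.

By (iii), the set $U(s,t)$ has a distributive meet $\mu(s,t)$. By
\eqref{E:principal}, $\mu$ extends $\mu_1$ and~$\mu_2$. Condition (M1) is clear. If
$c\in U(r,s)$ and $d\in U(s,t)$, then $c\vee d\in U(r,t)$, so
$\mu(r,t)\leq c\vee d$. Using distributivity first for the meet over $d$ and then
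for the meet over $c$, we obtain (M2). The same argument gives (M3), because
$U(r,t)\cap U(s,t)\subseteq U(r\vee s,t)$, and dually.
\end{proof}

Now apply Proposition~\ref{P:W}(ii) to the homomorphism $\Conc M\to D$ determined
by $\mu$. We obtain $\varphi\colon M\to L$, and the maps
$\varphi_i=\varphi\circ f_i$ form a relatively complemented solution. If both
$\eta_i$ preserve the zero, then so do the $f_i$, since their ranges generate $M$.
So does $\varphi$, since its range generates $L$ as a filter. The statement about
both bounds follows in the same way from the last sentence of
Proposition~\ref{P:W}(ii).

\subsection{The existence of meets}\label{S:meets}
Assume (i). Taking all $L_i$ to be singletons, we see that $D$ is distributive. By
the T\r uma--Wehrung Theorem, it is a lattice. So nonempty finite sets have
distributive meets.

We proceed by induction on the infinite cardinal $\lambda<\kappa$. Let
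$Z=\setm{z'_i}{i<\lambda}$, and let $z_i$ be the distributive meet of
$\setm{z'_j}{j\leq i}$. A distributive meet of the $z_i$ is one for~$Z$. So it
suffices to deal with the decreasing family $(z_i\mid i<\lambda)$. Let $W$ be the
set of its lower bounds. We first show that $W$ has a largest element, using a
diagonal argument modeled on \cite[Lemma~1.1]{TW}.

Let $Y$ be the set of all maps $W\to W$. We regard $W$, $Y$, and $\lambda$ as
pairwise disjoint, and put
\[
\Omega=(W\times Y)\cup(W\times\lambda)\cup(\lambda\times Y).
\]
For $\xi\in W$, $\zeta\in Y$, and $i<\lambda$, give the point $(\xi,\zeta)$ the
weight $\zeta(\xi)$, and give the points $(\xi,i)$ and $(i,\zeta)$ the
weight~$z_i$. Call $X\subseteq\Omega$ \emph{admissible} if it is finite or is not
contained in $W\times Y$. The weights of the points of an admissible set $X$ have a
join $\|X\|$; in the second case it is $z_i$, for the least index $i$ that occurs.
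Therefore $\mu(X,X')=\|X\setminus X'\|$ is a measure on every lattice of subsets of
$\Omega$ in which all differences are admissible. Define
\begin{align*}
x_\xi&=\set{\xi}\times(Y\cup\lambda),&
x'_\zeta&=\Omega\setminus\bigl((W\cup\lambda)\times\set{\zeta}\bigr),\\
k_i&=W\times[0,i),&
k'_i&=\Omega\setminus\bigl([0,i)\times Y\bigr),
\end{align*}
and $y=W\times\lambda$. Let $L_0$ be the chain of all $k_i$ and $k'_i$, let
$L_2=L_0\cup\set{y}$, and let $L_1$ be the field of sets generated by $L_0$ and
all $x_\xi$, $x'_\zeta$. Then $|L_0|=\lambda$ and $k_i\subseteq y\subseteq k'_j$ for
all $i$, $j$. The differences of members of the chain $L_2$ are admissible.

Every member of $L_1$ is admissible, too. Indeed, it is a finite union of sets
$\Omega\cap(U\times V)$, where $U\subseteq W\cup\lambda$ and
$V\subseteq Y\cup\lambda$ are Boolean combinations of intervals $[0,i)$ and of
singletons from $W$, respectively, from~$Y$. If such a set is nonempty and
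contained in $W\times Y$, then neither $U$ nor $V$ meets~$\lambda$. This forces $U$
and $V$ to be finite.

We have thus defined an amalgamation problem over $L_0$, in which
\[
\mu(x_\xi,k_i)=\mu(k'_i,x'_\zeta)=z_i
\quad\text{and}\quad\mu(x_\xi,x'_\zeta)=\zeta(\xi).
\]
In a solution, put $c_\xi=\mu(x_\xi,y)$ and $c'_\zeta=\mu(y,x'_\zeta)$. By (M2),
both elements belong to $W$, and
\[
\zeta(\xi)\leq c_\xi\vee c'_\zeta,\quad\text{for all }\xi\in W,\ \zeta\in Y.
\]
If $W$ had no largest element, we could choose $\zeta\in Y$ with
$\zeta(\xi)\nleq c_\xi\vee\xi$ for all $\xi\in W$. Taking $\xi=c'_\zeta$ would give
a contradiction. So $c=\bigwedge_{i<\lambda}z_i$ exists.

\subsection{The distributivity of meets}
Let $a\leq b\vee z_i$ for all $i<\lambda$. We show that $a\leq b\vee c$. Let $L_0$
be the chain $\lambda$, and let $L_1=L_0\cup\set{x}$ and $L_2=L_0\cup\set{y}$ be
obtained by adding a largest element. For $i<j<\lambda$, put
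\[
\mu_1(j,i)=\mu_2(j,i)=\mu_2(y,i)=a\wedge b\wedge z_i,\qquad
\mu_1(x,i)=a\wedge z_i,
\]
and let all other values be~$0$. On a chain, a map satisfying (M1) is a measure
provided that $\mu(t,r)=\mu(t,s)\vee\mu(s,r)$ whenever $r<s<t$. The only instance
that is not immediate is
\[
a\wedge z_i=(a\wedge z_j)\vee(a\wedge b\wedge z_i),\quad\text{for }i<j<\lambda,
\]
and it follows from $a\leq z_j\vee b$ and $z_j\leq z_i$. So we again have an
amalgamation problem. In a solution,
$\mu(x,y)\leq\mu(x,i)\vee\mu(i,y)\leq z_i$ for all $i$, whence $\mu(x,y)\leq c$.
Therefore
\[
a\wedge z_0=\mu(x,0)\leq\mu(x,y)\vee\mu(y,0)\leq c\vee b.
\]
Since $a\leq b\vee(a\wedge z_0)$, we obtain $a\leq b\vee c$. This completes the
induction, and Theorem~\ref{T:main} is proved.

\section{Proving Theorem~\ref{T:countable}}\label{S:countable}

\subsection{Three generators}
The first lemma allows us to work with as many generators as we like. Its proof
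uses a variant of A.~Day's doubling construction \cite{Day}.

\begin{lemma}\label{L:three}
Let $\mu$ be a $D$-valued measure on a countable free lattice $F$, and assume that
$F/\theta_0$ is bounded. Then $(F,\mu)$ has a measured extension of the form
$F\to\FT$.
\end{lemma}

\begin{proof}
The measure $\mu$ induces a measure on $K=F/\theta_0$, whose largest value is
$d=\mu(1,0)$. Write $K=\setm{g_n}{3\leq n<\omega}$, and put $g_0=g_1=0$ and $g_2=1$.
Embed the lattice of finite subsets of $\omega$ in a three-generated lattice
$\Gamma$. Put $a_n=\set{n}$ and $c=a_0\vee a_1$.

For $\gamma\in\Gamma$, let $\gamma_*$ be $0$, $g_n$, or $1$, according as
$\setm{i\geq2}{a_i\leq\gamma}$ is empty, is $\set{n}$, or has several elements. Let
$\gamma^*$ be $1$, $g_n$, or $0$, according as $\setm{i\geq0}{\gamma\leq a_i}$ is
empty, is $\set{n}$, or has several elements. Both maps are isotone. If both sets
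are nonempty, then $\gamma=a_n$ for some $n$, and $\gamma_*=\gamma^*=g_n$. So
$\gamma_*\leq\gamma^*$ in all cases. Hence
\[
N=\setm{(\gamma,k)\in\Gamma\times K}{\gamma_*\leq k\leq\gamma^*}
\]
is a lattice under the componentwise order, with
\begin{align*}
(\gamma,k)\vee(\delta,l)&=(\gamma\vee\delta,\ k\vee l\vee(\gamma\vee\delta)_*),\\
(\gamma,k)\wedge(\delta,l)&=(\gamma\wedge\delta,\ k\wedge l\wedge(\gamma\wedge\delta)^*).
\end{align*}

Let $\nu((\gamma,k),(\delta,l))$ be $\mu(k,l)$ if $\gamma\leq\delta$, and $d$
otherwise. Conditions (M1) and (M2) are clear. The first half of (M3) needs
checking only for $(\gamma,k)$, $(\delta,l)$, $(\varepsilon,m)$ with
$\gamma\vee\delta\leq\varepsilon$. There it follows from
$(\gamma\vee\delta)_*\leq\varepsilon_*\leq m$. The second half is dual. So $\nu$ is
a measure, and its restriction to the sublattice $\set{c}\times K$ is~$\mu$.

Let $N'$ be generated by three elements of $N$ lying over the generators
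of~$\Gamma$. Then $N'$ projects onto $\Gamma$, so it contains $(a_n,g_n)$, the only
element of $N$ over~$a_n$. Thus $N'$ contains $(c,0)=(a_0,0)\vee(a_1,0)$, then
$(c\vee a_n,g_n)$ for $n\geq2$, and finally
\[
(c\vee a_n,g_n)\wedge(c\vee a_2,1)=(c,g_n),\quad\text{for }n\geq3.
\]
So $\set{c}\times K\subseteq N'$. Pull $\nu$ back along a surjection $\FT\to N'$.
Since $F$ is free, the map $F\to\set{c}\times K\subseteq N'$ factors through this
surjection.
\end{proof}

\subsection{A herringbone}
Let $G=\set{u,k,v,y,z,1}$ be the lattice with zero $u$, atoms $k$, $y$, $z$, and
coatoms $v$, $y$, $z$, where $k<v$. It is $\mathbf{M}_3$ with one edge subdivided.

Let $H$ consist of $x$, $1$, and elements $p_i$, $q_i$, for $i<\omega$. Its order
is generated by
\[
p_i<p_{i+1}<x<1,\qquad p_i<q_i<q_{i+2}<1.
\]
This is a familiar herringbone lattice; compare \cite{PS}. We have
$x\wedge q_i=p_i$ and $x\vee q_i=1$. If $i$, $j$ have opposite parity, then
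$q_i\wedge q_j=p_{\min(i,j)}$ and $q_i\vee q_j=1$. Finally, $p_i\vee q_j=q_l$, for
the least $l\geq\max(i,j)$ with the parity of~$j$. In $H$, we use the names
$k=v=x$, $y=q_1$, and $z=q_0$.

In any lattice with elements named $k$, $v$, $y$, $z$, we put
\begin{equation}\label{E:s}
u=v\wedge z,\qquad
s(\xi)=\bigl(v\wedge(y\vee\xi)\bigr)\vee\bigl(v\wedge(z\vee\xi)\bigr).
\end{equation}
Always $u\leq s(\xi)\leq v$. In $G$, we have $s(u)=u$ and $s(k)=v$. In $H$, we have
$u=p_0$ and $s(p_i)=p_{i+1}$.

Let $M$ be a finite lattice, let $o\in M\setminus\set{1}$, and let $X$ be $G$
or~$H$. Form $M[o,X]$ from the disjoint union of $M$ and $X$ by identifying the
units and placing all elements of $X$ above~$o$. This is a lattice, and $M$ and $X$
are sublattices. For $m\in M\setminus\set{1}$ and $\xi\in X\setminus\set{1}$, we
have $m\wedge\xi=m\wedge o$; the join $m\vee\xi$ is $\xi$ if $m\leq o$, and $1$
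otherwise.

Define $f\colon M[o,H]\to M[o,G]$ to be the identity on $M$, and let
\[
f(p_i)=u,\qquad f(x)=k,\qquad f(q_{2i})=z,\qquad f(q_{2i+1})=y.
\]
Since $f$ preserves joins,
\[
K(M,o)=\setm{(a,b)\in M[o,G]\times M[o,H]}{a\geq f(b)}
\]
is a sublattice of the product. It contains all $(m,m)$ and $(m,0)$, for $m\in M$.
It also contains $(k,x)$, $(v,x)$, $(y,q_1)$, $(z,q_0)$, which we name $k$, $v$,
$y$, $z$.

In $K(M,o)$, all the iterates $s^l(u)$ lie below~$k$. The next lemma produces finite
approximations in which they reach~$v$.

\begin{lemma}\label{L:approx}
Let $F$ be a countable free lattice whose free generators include $k$, $v$, $y$,
$z$, and let $w\in F$. Let $h\colon F\to K(M,o)$ be a homomorphism that preserves
these four names and takes only finitely many values on the free generators. Then
there are finite lattices $M_n$ and homomorphisms $g_n\colon F\to M_n$, for
$n<\omega$, such that:
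\begin{enumerate}
\item[\textup{(i)}] $M_n$ is a subset of $K(M,o)$ with the induced order, and
$(1,1)\in M_n$.
\item[\textup{(ii)}] Each $g_n$ agrees with $h$ on $w$ and on the free generators.
For each $a\in F$, we have $g_n(a)=h(a)$ for almost all~$n$.
\item[\textup{(iii)}] For each $n$, there is an $l$ with $g_n(s^l(u))=g_n(v)$. In
particular, $g_n(s^l(u))\nleq g_n(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $F=\setm{a_n}{n<\omega}$, and fix a term for each element. Let $M_n$ be the
meet-subsemilattice of $K(M,o)$ generated by $(1,1)$, the images of the free
generators, and the images of all subterms of $w$, $a_0$, \dots, $a_n$. It is a
finite lattice. Its meets are those of $K(M,o)$. Its joins are at least as large as
those of $K(M,o)$, and they agree whenever the latter belong to~$M_n$. Let $g_n$
agree with $h$ on the free generators. Then (ii) follows by induction on subterms.

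The sequence $g_n(s^l(u))$ increases, so it is eventually equal to some
$t\in M_n$. This element is fixed by $s$ as computed in~$M_n$. Hence, in $K(M,o)$,
\[
s(t)\leq t\quad\text{and}\quad u\leq t\leq v.
\]
The second coordinate of $t$ lies in $[p_0,x]$. It is not any $p_i$, because
$s(p_i)=p_{i+1}$; so it is~$x$. The first coordinate then lies in
$[f(x),v]=\set{k,v}$. It is not $k$, because $s(k)=v$ in~$G$. Thus $t=v$.
\end{proof}

\subsection{Proving Theorem~\ref{T:countable}(i)}
If $D$ is a lattice, use Proposition~\ref{P:W}(ii). Conversely, assume that every
homomorphism $\Conc\FT\to D$ has a lifting with permutable congruences. Let $a$,
$b\in D$, and let $\setm{d_n}{n<\omega}$ be the set of their common lower bounds.

Let $F$ be free on $k$, $v$, $y$, $z$, and let
$h=(h_1,h_2)\colon F\to K(\mathbf{2},0)$ preserve the names, where $\mathbf{2}$ is
the two-element chain. Take the maps $g_n$ of Lemma~\ref{L:approx}. For $r$,
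$t\in F$, let $\mu(r,t)$ be the join of the following elements:
\begin{itemize}
\item $a$, if $h_1(r)\nleq h_1(t)$;
\item $b$, if $h_2(r)\nleq h_2(t)$;
\item all $d_n$ for which $g_n(r)\nleq g_n(t)$.
\end{itemize}
This join exists. If $a$ or $b$ occurs, then it majorizes all the $d_n$. Otherwise
only finitely many $d_n$ occur, by Lemma~\ref{L:approx}(ii). As a pointwise join of
measures, $\mu$ is a measure. It satisfies
\[
\mu(v,u)\leq a\vee b,\qquad \mu(v,k)\leq a,\qquad
\mu(s(u),u)\vee\mu(u,k)\leq b.
\]
By Lemma~\ref{L:approx}(iii), for each $n$ there is an $l$ with
$d_n\leq\mu(s^l(u),k)$.

Since $F$ is bounded, Lemma~\ref{L:three} and our assumption give a measured
extension $F\to L$ in which $\theta_{a\vee b}=\theta_b\circ\theta_a$. So there is
$\xi\in L$ with $\xi\equiv u\pmod{\theta_b}$ and $\xi\equiv v\pmod{\theta_a}$.
Replacing $\xi$ by $\xi\vee u$, we may assume that $u\leq\xi$. The inequalities
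\[
s(\xi)\leq\xi\quad\text{and}\quad\xi\leq k
\]
hold modulo $\theta_a$, and also modulo~$\theta_b$. Hence
$c=\mu(s(\xi),\xi)\vee\mu(\xi,k)$ is a lower bound of $a$ and~$b$. Modulo
$\theta_c$, induction on $l$ gives $s^l(u)\leq\xi\leq k$. Thus $d_n\leq c$ for all
$n$, and $c=a\wedge b$.

\subsection{A tree of lattices}\label{S:tree}
The preceding argument concerns a passage from $u$ to $v$ in two steps. To handle
any number of steps, we iterate it along a tree.

Let $\Sigma$ be the set of finite sequences of natural numbers. We write $|\sigma|$
for the length of $\sigma$, and $\sigma n$ for $\sigma$ followed by~$n$. From now
on, $F$ is the free lattice on the generators
\[
e,\qquad b_i\quad(i<\omega),\qquad
k_\sigma,\ v_\sigma,\ y_\sigma,\ z_\sigma\quad(\sigma\in\Sigma).
\]
We call the last four the \emph{generators of $\sigma$}, and form $u_\sigma$ and
$s_\sigma$ from them as in \eqref{E:s}. Define unary polynomials by
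\[
r_\sigma(\xi)=v_\sigma\wedge(z_\sigma\vee\xi),\qquad
\varepsilon_{\sigma,0}(\xi)=u_\sigma,\qquad
\varepsilon_{\sigma,l+1}(\xi)=\xi\wedge s_\sigma(\varepsilon_{\sigma,l}(\xi)).
\]
Observe that $\varepsilon_{\sigma,l}(v_\sigma)=s_\sigma^l(u_\sigma)$.

By induction on $|\sigma|$, we construct a finite lattice $M_\sigma$, a
homomorphism $g_\sigma\colon F\to M_\sigma$, an element $o_\sigma\in F$, and a unary
polynomial $\rho_\sigma$ of $F$, with these properties:
\begin{itemize}
\item[(a)] $g_\sigma(b_0)=0$, and $g_\sigma(e)=g_\sigma(b_i)=1$ for $i>|\sigma|$.
The generators of $\tau$ are sent to $0$, unless $\tau$ is a proper initial segment
of~$\sigma$.
\item[(b)] $o_\sigma$ and the coefficients of $\rho_\sigma$ belong to the sublattice
generated by $b_0$ and the generators of the proper initial segments of~$\sigma$.
\item[(c)] $g_\sigma(\rho_\sigma(e))\nleq g_\sigma(o_\sigma)$.
\end{itemize}
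For the empty sequence, take $M_\varnothing=\mathbf{2}$, $o_\varnothing=b_0$, and
$\rho_\varnothing(\xi)=\xi$. The map $g_\varnothing$ is determined by~(a).

Suppose that the data for $\sigma$ are given. By (c), $o=g_\sigma(o_\sigma)$ is not
the unit. Put
\[
P_\sigma=M_\sigma[o,G],\qquad Q_\sigma=M_\sigma[o,H].
\]
Define $h_\sigma\colon F\to P_\sigma$ and $h'_\sigma\colon F\to Q_\sigma$ on the
free generators as follows. Both maps send the generators of $\sigma$ to the
elements named $k$, $v$, $y$, $z$. We put $h'_\sigma(b_i)=0$ for $i\leq|\sigma|$. In
all remaining cases, the two maps agree with~$g_\sigma$.

Then $h=(h_\sigma,h'_\sigma)$ maps $F$ into $K(M_\sigma,o)$ and takes finitely many
values on the free generators. By (b) and (c), both $h_\sigma$ and $h'_\sigma$ send
$\rho_\sigma(e)$ to an element of $M_\sigma$ that is not below~$o$. The join of such
an element with $z$ is~$1$. So the element $w=r_\sigma(\rho_\sigma(e))$ satisfies
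$h(w)=h(v_\sigma)$.

Apply Lemma~\ref{L:approx} to $h$, $w$, and the generators of $\sigma$. Call the
resulting lattices and maps $M_{\sigma n}$ and $g_{\sigma n}$. For each $n$, choose
$l$ as in part (iii) of that lemma, and put
\[
o_{\sigma n}=k_\sigma,\qquad
\rho_{\sigma n}=\varepsilon_{\sigma,l}\circ r_\sigma\circ\rho_\sigma.
\]
Conditions (a) and (b) are immediate. Condition (c) holds because
\[
g_{\sigma n}(\rho_{\sigma n}(e))
=g_{\sigma n}(\varepsilon_{\sigma,l}(v_\sigma))
=g_{\sigma n}(s_\sigma^l(u_\sigma))\nleq g_{\sigma n}(k_\sigma).
\]
This completes the construction.

Let $T$ be the set of all \emph{symbols} $P_\sigma$ and $Q_\sigma$. Let $S$ consist
of those $X\subseteq T$ such that, for each $\sigma$,
\begin{equation}\label{E:S}
P_{\sigma n}\in X\quad\text{if and only if}\quad
X\cap\set{P_\sigma,Q_\sigma}\neq\varnothing
\end{equation}
holds for almost all~$n$. Then $S$ is a semilattice under union.

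\begin{lemma}\label{L:distr}
The semilattice $S$ is distributive.
\end{lemma}

\begin{proof}
Let $X\subseteq X_1\cup X_2$ in~$S$. We construct $X'_i\subseteq X_i$ in $S$ with
$X=X'_1\cup X'_2$. At $P_\varnothing$ and at every $Q_\sigma$, let $X'_i$ agree with
$X\cap X_i$. Suppose that membership of $P_\sigma$ has been decided. If \eqref{E:S}
holds at $\sigma$ and $n$ for each of $X$, $X_1$, $X_2$, put $P_{\sigma n}$ into
$X'_i$ exactly when $X'_i$ meets $\set{P_\sigma,Q_\sigma}$. For the finitely many
other $n$, let $X'_i$ agree with $X\cap X_i$ at~$P_{\sigma n}$. Each step preserves
the conditions $X'_i\subseteq X_i$ and $X=X'_1\cup X'_2$ on the points considered so
far, and the resulting sets belong to~$S$.
\end{proof}

For $a$, $a'\in F$, put
\[
\mu(a,a')=\setm{P_\sigma}{h_\sigma(a)\nleq h_\sigma(a')}\cup
\setm{Q_\sigma}{h'_\sigma(a)\nleq h'_\sigma(a')}.
\]
Fix $\sigma$. For almost all $n$, the terms for $a$ and $a'$ involve no generator of
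$\sigma n$, so $h_{\sigma n}$ agrees with $g_{\sigma n}$ on $a$ and~$a'$. By
Lemma~\ref{L:approx}(i) and (ii), the set $\mu(a,a')$ satisfies \eqref{E:S} for
almost all~$n$. Thus $\mu$ is an $S$-valued measure on~$F$. The classes of $b_0$ and
$e$ are the bounds of $F/\theta_0$. By Lemma~\ref{L:three}, we can fix a measured
extension
\begin{equation}\label{E:j}
j\colon F\to\FT.
\end{equation}

Let $L$ be any measured extension of $F$ with values in~$S$. For $t\in T$, write
$\xi\leq_t\xi'$ if $t\notin\mu(\xi,\xi')$. This is a compatible quasiorder
containing the order of $L$. Let $\equiv_t$ be the associated congruence.

The next lemma removes the steps of a sequence one at a time, as does the Erosion
Lemma of F.~Wehrung \cite{WCLP}. It needs no uncountable sets, since a single
inequality can be iterated along the herringbone.

\begin{lemma}\label{L:steps}
Let $w_0$, \dots, $w_m\in L$, with $w_0=b_0$. Assume that
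$w_i\equiv_{Q_\sigma}w_{i+1}$ whenever $|\sigma|=i<m$. Then
$w_m\not\equiv_{P_\sigma}e$ for some $\sigma$ of length~$m$.
\end{lemma}

\begin{proof}
We show by induction that for each $i\leq m$ there is a $\sigma$ of length $i$ with
\begin{equation}\label{E:low}
\rho_\sigma(w_i)\leq_{P_\sigma}o_\sigma.
\end{equation}
The case $i=m$ proves the lemma, since $\rho_\sigma(e)\nleq_{P_\sigma}o_\sigma$ by
(b) and~(c). For $i=0$, both sides of \eqref{E:low} are~$b_0$.

Assume \eqref{E:low} for some $i<m$, and put
\[
\xi=r_\sigma(\rho_\sigma(w_i)),\qquad\xi'=r_\sigma(\rho_\sigma(w_{i+1})).
\]
Then $u_\sigma\leq\xi\leq v_\sigma$. Consider the inequalities
\begin{equation}\label{E:two}
\xi'\wedge s_\sigma(\xi)\leq\xi,\qquad\xi\leq k_\sigma.
\end{equation}
At $P_\sigma$, we have $\rho_\sigma(w_i)\leq o_\sigma\leq z_\sigma$, and so
$\xi\equiv u_\sigma$. Since $s(u)=u\leq k$ in $G$, both inequalities hold
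at~$P_\sigma$. At $Q_\sigma$, we have $\xi'\equiv\xi$ and
$v_\sigma\equiv k_\sigma$, so they hold there as well.

The measure of $L$ takes its values in~$S$. By \eqref{E:S}, there is an $n$ such
that both inequalities \eqref{E:two} hold at~$P_{\sigma n}$. Starting from
$u_\sigma\leq\xi$, the first one gives
$\varepsilon_{\sigma,l}(\xi')\leq_{P_{\sigma n}}\xi$ for all $l$, by induction. For
the $l$ used in the definition of $\rho_{\sigma n}$, we obtain
\[
\rho_{\sigma n}(w_{i+1})=\varepsilon_{\sigma,l}(\xi')
\leq_{P_{\sigma n}}\xi\leq_{P_{\sigma n}}k_\sigma=o_{\sigma n}.\qedhere
\]
\end{proof}

\subsection{Proving Theorem~\ref{T:countable}(ii)}
The sets
\[
A=T\setminus\setm{Q_\sigma}{|\sigma|\text{ is even}},\qquad
B=T\setminus\setm{Q_\sigma}{|\sigma|\text{ is odd}}
\]
belong to $S$, and $A\cup B=T$. Let $\psi_0\colon\Conc\FT\to S$ correspond to the
measure in \eqref{E:j}. Using Lemma~\ref{L:distr} and closing under witnesses of
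distributivity, choose a countable distributive subsemilattice $S_0$ of $S$ that
contains $A$, $B$, and the range of~$\psi_0$. Put
\[
D=S_0\times\Conc\FT,\qquad\psi(\Theta)=(\psi_0\Theta,\Theta).
\]
Then $D$ is countable and distributive, and $\psi$ is an embedding.

Suppose that $\varphi\colon\FT\to L$ and $\alpha$ form a lifting of~$\psi$. The first
coordinate of $\alpha\Theta^+$ makes $\varphi\circ j$ a measured extension of~$F$.
Let $\iota$ be the largest congruence of $\FT$, which is compact. Put
$\beta=\alpha^{-1}(A,\iota)$ and $\gamma=\alpha^{-1}(B,\iota)$. Then
$\beta\vee\gamma$ is the largest congruence of~$L$. So there is a sequence
$b_0=w_0$, \dots, $w_m=e$ in $L$ such that $(w_i,w_{i+1})$ belongs to $\beta$ for
even $i$, and to $\gamma$ for odd~$i$. By the choice of $A$ and $B$, we have
$w_i\equiv_{Q_\sigma}w_{i+1}$ whenever $|\sigma|=i<m$. This contradicts
Lemma~\ref{L:steps}.

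\section{Proving Theorem~\ref{T:free}}\label{S:free}

Suppose that $L$ is a congruence-preserving extension of $\FT$ with $m$-permutable
congruences. The inclusion induces an isomorphism $\Conc\FT\to\Conc L$, so the
measure in \eqref{E:j} extends to~$L$. Thus $L$ is a measured extension of~$F$.
Define congruences of $L$ by
\[
\beta=\bigvee_{i\leq m,\ i\text{ odd}}\Theta(b_i,b_{i+1}),\qquad
\gamma=\bigvee_{i\leq m,\ i\text{ even}}\Theta(b_i,b_{i+1}).
\]
The map $h'_\sigma$ identifies $b_i$ with $b_{i+1}$ for every $i\neq|\sigma|$.
Therefore $\equiv_{Q_\sigma}$ contains $\beta$ if $|\sigma|$ is even, and it
contains $\gamma$ if $|\sigma|$ is odd.

Since $(b_0,b_{m+1})\in\beta\vee\gamma$, there is a sequence $b_0=w_0$, \dots,
$w_m=b_{m+1}$ in $L$ such that $(w_i,w_{i+1})$ belongs to $\beta$ for even $i$, and
to $\gamma$ for odd~$i$. By Lemma~\ref{L:steps}, we have
$b_{m+1}\not\equiv_{P_\sigma}e$ for some $\sigma$ of length~$m$. But
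$h_\sigma(b_{m+1})=h_\sigma(e)=1$, by condition (a) of Section~\ref{S:tree}. This
contradiction proves the first statement.

If $L$ is a congruence-preserving extension of $K$, and the congruence $\theta'$ of
$L$ extends $\theta$, then $L/\theta'$ is a congruence-preserving extension of
$K/\theta$. Also, $m$-permutability passes to quotients. So the first statement
holds for every lattice that maps onto $\FT$, and in particular for every free
lattice with at least three free generators. The free lattices on one and on two
generators are Boolean, so they are relatively complemented themselves.

\section{Discussion}

\subsection{Theorem~\ref{T:main}}
Theorem~\ref{T:main} does not address the finiteness of $L$; for finite $L_1$,
$L_2$, and $D$, that remains the result of \cite{GLW}. It also treats all lattices
$L_0$ of a given size together. One can ask whether some particular infinite $L_0$
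behaves like a finite one. None does.

\begin{proposition}
Let $D$ be the Boolean lattice of all finite unions of rectangles $U\times V$ in
$\omega\times\omega$, and let $L_0$ be a lattice. Every amalgamation problem over
$L_0$ with values in $D$ has a solution if and only if $L_0$ is finite.
\end{proposition}

\begin{proof}
The finite case is covered by Theorem~\ref{T:main}. Let $k_n$, for $n<\omega$, be
distinct elements of~$L_0$. Embed $L_0$ diagonally in $L_1=L_2=L_0^\omega$, and put
\[
\mu_1(a,b)=\setm{n}{a_n\nleq b_n}\times\omega,\qquad
\mu_2(a,b)=\omega\times\setm{n}{a_n\nleq b_n}.
\]
These measures agree on~$L_0$. Let $x\in L_1$ and $y\in L_2$ both be the sequence
$(k_n\mid n<\omega)$. In a solution, each point $(n,m)$ determines a congruence,
namely $\theta_c$ for $c=(\omega\times\omega)\setminus\set{(n,m)}$. It identifies $x$
with $k_n$ and $y$ with $k_m$, and it separates the elements of~$L_0$. So the
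complement of $\mu(x,y)\cup\mu(y,x)$ is the diagonal of $\omega\times\omega$, which
is not in~$D$.
\end{proof}

\subsection{Theorem~\ref{T:countable}}
Part (i) applies to every countable distributive semilattice that is not a lattice.
The proof of part (ii) depends on the nested structure of $S$, and we do not know
how far its conclusion extends.

\begin{problem}
Characterize the countable distributive semilattices $D$ such that every
homomorphism $\Conc K\to D$, with $K$ countable, has a lifting.
\end{problem}

\subsection{Theorem~\ref{T:free}}
By \cite[Theorem~3]{GLW}, every countable member of a locally finite variety of
lattices has a relatively complemented congruence-preserving extension. By
Theorem~\ref{T:free}, this fails in the variety of all lattices.

\begin{problem}
In which varieties of lattices does every countable member have a relatively
complemented congruence-preserving extension?
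\end{problem}

\end{document}
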